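\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Crosscap numbers of torus knots: a short proof]
{A short proof of Teragaito's formula for crosscap numbers of torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teragaito found the crosscap number of every torus knot and the boundary slope of the surfaces realizing it.
We give a short proof of both results, based on one estimate for surfaces in a solid torus.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A \textit{spanning surface\/} of a non-trivial knot $K\subset S^3$ is a compact connected surface $F$, orientable or not, with $\partial F=K$.
Clark \cite{C} introduced the \textit{crosscap number\/} $c(K)$, the least first betti number $\beta_1(F)$ of a non-orientable one.
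It can now be computed by an algorithm \cite{JRST}, but formulas are known only for special families.
This paper concerns Teragaito's formula for torus knots \cite{T}.

We regard a spanning surface as properly embedded in the knot exterior $E$.
Its boundary is then a longitude of $K$, whose linking number with $K$ is the \textit{boundary slope}.
This integer is even, because the longitude bounds modulo $2$ in $E$, and it is zero if the surface is orientable.
For coprime $a,b>0$ with $a$ even, let $N(a,b)$ be the least genus of a closed connected non-orientable surface in the lens space $L(a,b)$.
Bredon and Wood \cite{BW} computed these numbers.

Write $S^3=V\cup_T W$, where $V$ and $W$ are solid tori with meridians $\mu$ and $\lambda$ respectively.
For coprime $p,q\ge 2$, the torus knot $T(p,q)$ is the curve on $T$ in the class $p\lambda+q\mu$.
We orient $S^3$ so that a parallel curve on $T$ has slope $+pq$.
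The knot is called \textit{even\/} or \textit{odd\/} according to the parity of $pq$, and in the even case we take $p$ to be even.

\begin{theorem}[Teragaito \cite{T}]\label{main}
Let $K=T(p,q)$, and let $F$ be any non-orientable spanning surface with $\beta_1(F)=c(K)$.
\begin{itemize}
\item[(1)] For even $K$, we have $c(K)=N(p,q)$, and $F$ has boundary slope $pq$.
\item[(2)] For odd $K$, define $x$ by $xq\equiv -1\pmod p$ and $0<x<p$, and put $\varepsilon=(-1)^x$.
Then $c(K)=N(pq-\varepsilon,p^2)$, and $F$ has boundary slope $pq-\varepsilon$.
\end{itemize}
\end{theorem}

The second theorem of \cite{T} comes out of the same argument.

\begin{theorem}[Teragaito \cite{T}]\label{main2}
The crosscap number of a connected sum of non-trivial torus knots is the sum of the crosscap numbers of the summands.
\end{theorem}

The proof in \cite{T} determines the boundary slope by splitting $F$ along disks and analyzing the resulting configurations.
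In the odd case it also needs long calculations with continued fractions, both to evaluate $N(pq\pm1,p^2)$ and to exclude the slopes $pq\pm3$.
Jabuka and Van Cott \cite{JV} described the minimal surfaces by band moves, relying on \cite{T} for their minimality.
Yanagida \cite{Y} recently used Levine--Tristram signatures to show that, for an even torus knot, the concordance crosscap number is also $N(p,q)$.
We know of no other proof of the whole of Theorem \ref{main}.

We keep three ideas from \cite{T}: cutting $E$ along the annulus $T\cap E$, the construction of the surfaces, and the use of a lens space surgery to choose between $pq-1$ and $pq+1$.
We also use the interpretation of $N(a,b)$ as a distance in a graph of slopes, which goes back to Bredon--Wood and Rubinstein \cite{R} and was developed in \cite{B,I,JRST}.
The new step is to label slopes so that $K$ is $1/0$ and to estimate the two pieces of $F$ separately, charging each with half of the arcs along which they meet (Lemma \ref{estimate}).
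This yields the crosscap number and restricts the slope at the same time, with no disk splittings or continued fractions.
For Theorem \ref{main} we quote only the theorem of Bredon and Wood and Moser's description of lens space surgeries \cite{M}, both of which \cite{T} also uses.

\section{Preliminaries}\label{pre}

A basis of $H_1(T)$ identifies the slopes on $T$ with the reduced fractions $a/b$, $b\ge 0$, including $\infty=1/0$.
Two slopes have intersection number $\Delta(a/b,a'/b')=|ab'-a'b|$.
We write $\|a/b\|=b$ for the denominator, and call the pair $(a,b)$ modulo $2$ the \textit{parity\/} of $a/b$.
Two slopes have the same parity exactly when $\Delta$ is even.

Form a graph on the set of slopes by joining $s$ and $s'$ when $\Delta(s,s')=2$, and let $d$ be its distance function.
The graph does not depend on the basis, and parity is constant along paths.
The next two lemmas are elementary and known; see \cite{I}.

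\begin{lemma}\label{descent}
If $\|s\|\ge2$, then exactly one neighbor $s'$ of $s$ has $\|s'\|\le\|s\|$, and it satisfies $\|s'\|\le\|s\|-2$.
\end{lemma}

\begin{proof}
Let $s=a/b$, and choose $a',b'$ with $ab'-a'b=1$ and $0<b'<b$.
The neighbors of $s$ are the fractions $(ja+2a')/(jb+2b')$ with $j$ odd.
We have $|jb+2b'|\le b-2$ for $j=-1$, and $|jb+2b'|>b$ otherwise.
\end{proof}

Repeating the step $s\mapsto s'$ gives a path, the \textit{descent\/} from $s$.
It ends at $\infty$ if $\|s\|$ is even and at an integer if $\|s\|$ is odd, and its length is at most $\lfloor\|s\|/2\rfloor$.

\begin{lemma}\label{gate}
Let $I$ be an open interval whose endpoints $e,e'$ are rational numbers with $\Delta(e,e')=1$.
If a path of the parity of $e$ joins a slope in $I$ to a slope not in $I$, then it contains $e$.
\end{lemma}

\begin{proof}
Change the basis so that $e=0/1$, $e'=1/0$ and $I=(0,\infty)$.
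All vertices of the path now have even numerator, so none is $1/0$.
A positive and a negative fraction with even numerators have $\Delta\ge 4$.
Hence the path can leave $I$ only through $0$.
\end{proof}

\begin{theorem}[Bredon--Wood \cite{BW}]\label{BW}
Let $U$ be a solid torus with meridian slope $z$.
A curve of slope $s$ on $\partial U$ bounds a connected surface in $U$ if and only if $s$ has the parity of $z$, and then the least first betti number of such a surface is $d(z,s)$.
If the curve runs $a>0$ times longitudinally and $b>0$ times meridionally, with $a$ even, then $d(z,s)=N(a,b)$.
\end{theorem}

In \cite[Section 10]{BW}, this number is given as a count of steps, namely those of the descent from $s$ in a basis with $z=\infty$.
That count is $d(z,s)$.
Indeed, by Lemma \ref{descent}, a shortest path from $s$ to $\infty$ cannot attain its largest denominator at an interior vertex, so by induction it is the descent.
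The theorem is also proved directly in terms of the graph in \cite{I}.

Now let $K=T(p,q)$, and take the integers $x,y$ with
\[
yp-xq=1,\qquad 0<x<p,\qquad 0<y<q.
\]
The classes $\nu=x\lambda+y\mu$ and $[K]=p\lambda+q\mu$ form a basis of $H_1(T)$.
From now on, $a/b$ denotes the slope of $b\nu-a[K]$.
Then $K$ has slope $\infty$.
Since
\begin{equation}\label{basis}
p\nu-x[K]=\mu,\qquad q\nu-y[K]=-\lambda,
\end{equation}
the meridians of $V$ and $W$ have slopes
\[
u=x/p\quad\text{and}\quad w=y/q.
\]

The annulus $A=T\cap E$ cuts $E$ into the solid tori $U_u=V\cap E$ and $U_w=W\cap E$.
These are $V$ and $W$ with a groove along $K$ removed, so we identify the slopes on their boundaries with those on $T$.
Thus $U_z$ has meridian $z$ for $z\in\{u,w\}$, and the core of $A$ has slope $\infty$.

Following \cite{MY}, let $\Gamma(K)$ be the least first betti number of all spanning surfaces, orientable ones included.
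We call a spanning surface \textit{minimal\/} if it attains $\Gamma(K)$.
The next lemma is a variant of the position used in \cite[Section 2]{T}.

\begin{lemma}\label{cut}
Let $r$ be the boundary slope of a minimal surface, and put $n=|r-pq|$.
There is a minimal surface $F$ of slope $r$ with the following properties.
For $z\in\{u,w\}$, the piece $G_z=F\cap U_z$ has no closed component, and $\partial G_z$ consists of $k_z\ge0$ parallel essential curves of a slope $s_z$ with $k_z\|s_z\|=n$.
Moreover,
\begin{equation}\label{sum}
\Gamma(K)=1+\Bigl(\frac n2-\chi(G_u)\Bigr)+\Bigl(\frac n2-\chi(G_w)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Take $\partial F$, $\partial A$ and the meridians of $K$ to be straight in a flat metric on $\partial E$, so that $\partial F$ meets each component of $\partial A$ in exactly $n$ points, all of the same sign.
Make $F$ transverse to $A$.
If a circle of $F\cap A$ bounds a disk in $A$, surger $F$ along an innermost such disk and discard the closed component, if one arises.
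This keeps $\partial F$ and does not decrease $\chi(F)$.
So we may assume that there are no such circles.

Suppose that an arc of $F\cap A$ has both ends on one component of $\partial A$.
An outermost such arc cuts off a disk from $A$, which meets $\partial E$ in an arc $\delta$.
Surgery along this disk increases $\chi(F)$ by one.
The ends of $\delta$ have the same sign, so $\delta$ joins opposite sides of $\partial F$.
Hence the new boundary is a single curve, and the new surface is connected.
Since $\delta$ is a proper subarc of a straight longitude, some meridian misses $\delta$, and this meridian meets the new boundary once.
The new surface therefore spans $K$, contradicting minimality.

If $n=0$, it follows that all curves of $\partial G_z$ are parallel to the core of $A$.
If $n>0$, then $F\cap A$ consists of $n$ arcs running across $A$, and $F$ also meets the annulus $\partial U_z\cap\partial E$ in $n$ arcs running across it.
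Each curve of $\partial G_z$ then crosses the core of $A$ always in the same direction, so it is essential and $k_z\|s_z\|=n$.
In both cases $\chi(F)=\chi(G_u)+\chi(G_w)-n$, which is \eqref{sum}.
As $F$ is connected and has boundary, neither piece has a closed component.
\end{proof}

We keep this notation for the rest of the paper.

\begin{lemma}\label{estimate}
Let $z\in\{u,w\}$, and write $G,k,s$ for $G_z,k_z,s_z$.
\begin{itemize}
\item[(1)] $\chi(G)\le n/\|z\|$.
\item[(2)] If $k$ is odd, then $s$ has the parity of $z$, and
\[
\frac n2-\chi(G)\ \ge\ d(z,s)+\frac{\|s\|}2-1 .
\]
When $\|z\|\ge3$, equality implies $\|s\|=n$.
\end{itemize}
\end{lemma}

\begin{proof}
First let $s=z$.
Then $\chi(G)\le k=n/\|z\|$, which is (1).
For odd $k$ we get
\[
\frac n2-\chi(G)\ge k\Bigl(\frac{\|z\|}2-1\Bigr)\ge\frac{\|z\|}2-1,
\]
and when $\|z\|\ge3$, equality forces $k=1$. This is (2).

Now let $s\ne z$.
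No component of $G$ is a disk, so every component has $\chi\le0$, and (1) follows.
If $k$ is odd, join $k-1$ of the boundary curves in adjacent pairs by annuli in $\partial U_z$, and push these annuli inside.
The new surface has Euler characteristic $\chi(G)$, and its components still have $\chi\le0$.
So the component containing the one remaining boundary curve has $\chi\ge\chi(G)$.
By Theorem \ref{BW}, $s$ has the parity of $z$ and $-\chi(G)\ge d(z,s)-1$.
Adding the inequality $n/2\ge\|s\|/2$ gives (2).
\end{proof}

\section{The case where $K$ is even}\label{even}

Here $p$ is even, and $q\ge3$ is odd.

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Theorem \ref{BW}, $K$ bounds a surface in $V$ with first betti number $d(u,\infty)=N(p,q)$.
Hence $\Gamma(K)\le N(p,q)$.

Let $r$ be the slope of any minimal surface, and take $F$ as in Lemma \ref{cut}.
A longitude of $U_u$, pushed slightly inside, has odd linking number $\pm q$ with $K$, so it meets $F$ an odd number of times.
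Thus the longitude meets $\partial G_u$ an odd number of times, and $k_u$ is odd.
By Lemma \ref{estimate}(2), $s_u$ has the parity of $u$, so $\|s_u\|$ is even.
Its descent shows that $d(s_u,\infty)\le\|s_u\|/2$, and therefore
\[
\frac n2-\chi(G_u)\ge d(u,s_u)+d(s_u,\infty)-1\ge N(p,q)-1 .
\]
Applying Lemma \ref{estimate}(1) to $G_w$ and substituting in \eqref{sum}, we obtain
\[
N(p,q)\ \ge\ \Gamma(K)\ \ge\ N(p,q)+n\Bigl(\frac12-\frac1q\Bigr).
\]
As $q\ge3$, this gives $n=0$ and $\Gamma(K)=N(p,q)$.

So every minimal surface has slope $pq\neq0$, and in particular is non-orientable.
Hence $c(K)=\Gamma(K)$, and the surfaces realizing $c(K)$ are exactly the minimal ones.
\end{proof}

\section{The case where $K$ is odd}\label{odd}

Now $p,q\ge3$ are odd, so $x$ and $y$ have opposite parities.
For $z\in\{u,w\}$, let $e_z\in\{0,1\}$ be the integer that has the parity of $z$ as a slope.
Then $\{e_u,e_w\}=\{0,1\}$ and $e_w-e_u=(-1)^x=\varepsilon$.
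Put
\[
m=d(u,e_u)+d(w,e_w).
\]
We begin with the construction from \cite[Section 4]{T}.

\begin{lemma}\label{upper}
$\Gamma(K)\le m$.
\end{lemma}

\begin{proof}
The slopes $0,1,\infty$ have pairwise intersection number one.
So there is an arc $\gamma\subset T$, meeting $K$ only at its ends, such that the other two cycles of the theta-curve $K\cup\gamma$ have slopes $0$ and $1$.
By Theorem \ref{BW}, the cycle of slope $e_u$ bounds a surface in $V$ with $\beta_1=d(u,e_u)$, and the cycle of slope $e_w$ bounds a surface in $W$ with $\beta_1=d(w,e_w)$.
These surfaces meet exactly in $\gamma$.
Their union spans $K$ and has $\beta_1=m$.
\end{proof}

\begin{lemma}\label{lens}
$N(pq-\varepsilon,p^2)=m$ and $N(pq+\varepsilon,p^2)=m+1$.
\end{lemma}

\begin{proof}
Let $\eta=\pm1$.
By \eqref{basis}, the slope $u+\eta$ is represented by
\[
\mu-\eta p[K]=-\eta\bigl(p^2\lambda+(pq-\eta)\mu\bigr).
\]
Since $W$ has meridian $\lambda$ and longitude $\mu$, Theorem \ref{BW} gives $N(pq-\eta,p^2)=d(w,u+\eta)$.

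Apply Lemma \ref{gate} to the intervals $(0,1)$ and $(\eta,\eta+1)$.
It shows that every path from $w$ to $u+\eta$ passes through $e_w$, and from there through $e_u+\eta$.
Translation by $\eta$ is an automorphism of the graph, so
\[
d(w,u+\eta)=d(w,e_w)+d(e_w,e_u+\eta)+d(e_u,u).
\]
The middle term is $0$ for $\eta=\varepsilon$.
For $\eta=-\varepsilon$ it is $1$, because the two integers then differ by $2$.
\end{proof}

\begin{lemma}\label{path}
If $z\in\{u,w\}$ and $s$ has the parity of $z$, then
\[
d(z,s)+\frac{\|s\|-1}2\ \ge\ d(z,e_z).
\]
For at least one $z\in\{u,w\}$, the inequality is strict whenever $\|s\|\ge3$.
\end{lemma}

\begin{proof}
Let $P$ be a shortest path from $z$ to $s$, followed by the descent from $s$.
Its length is at most the left-hand side.
It starts in $(0,1)$ and ends at an integer, so it contains $e_z$ by Lemma \ref{gate}.
This proves the inequality.

Since $|u-\frac12|\ge\frac1{2p}>\frac1{pq}=w-u$, the slopes $u$ and $w$ lie in the same one of the intervals $(0,\frac12)$ and $(\frac12,1)$.
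Call it $I$, and choose $z$ so that $e_z$ is the integer endpoint of $I$.
Suppose that equality holds for some $s$ with $\|s\|\ge3$.
Then $P$ is a shortest path from $z$ to $e_z$, and each step of the descent lowers the denominator by exactly $2$.
So $P$ has a vertex $t$ with $\|t\|=3$.
The only fraction of denominator $3$ in $I$ is $1/3$ if $e_z=0$ and $2/3$ if $e_z=1$, and it does not have the parity of $e_z$.
Thus $t\notin I$.
By Lemma \ref{gate}, $P$ reaches $e_z$ before $t$, which is impossible for a shortest path to $e_z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $r$ be the slope of any minimal surface, and take $F$ as in Lemma \ref{cut}.
Since $r$ is even, $n$ is odd, and so are its divisors $k_u$ and $k_w$.
Combining Lemma \ref{upper}, \eqref{sum}, Lemma \ref{estimate}(2) and Lemma \ref{path}, in this order, we get
\[
m\ \ge\ \Gamma(K)\ \ge\ \sum_{z\in\{u,w\}}\Bigl(d(z,s_z)+\frac{\|s_z\|-1}2\Bigr)\ \ge\ m .
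\]
Equality holds throughout.
Lemma \ref{estimate}(2) then gives $\|s_u\|=\|s_w\|=n$, and Lemma \ref{path} gives $n=1$.

Thus every minimal surface has slope $r=pq\pm1$ and is non-orientable.
Hence $c(K)=\Gamma(K)=m=N(pq-\varepsilon,p^2)$, and the surfaces realizing $c(K)$ are exactly the minimal ones.

It remains to fix the sign.
For $r=pq\pm1$, the result of $r$-surgery on $K$ is homeomorphic to $L(r,p^2)$ \cite{M}.
Capping off $F$ there produces a closed non-orientable surface of genus $m$, so $N(r,p^2)\le m$.
By Lemma \ref{lens}, $r=pq-\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The invariant $\Gamma$ is additive under connected sum \cite{MY}.
(Remove the circles in which a minimal surface meets a decomposing sphere, as in Lemma \ref{cut}. What remains is a boundary connected sum.)
We have shown that $c=\Gamma$ for torus knots.
So if $K$ is the connected sum of torus knots $K_i$, then
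\[
\sum c(K_i)=\sum\Gamma(K_i)=\Gamma(K)\le c(K)\le\sum c(K_i),
\]
where the last inequality comes from a boundary connected sum of surfaces.
\end{proof}

\section{Examples and comments}\label{ex}

By Lemma \ref{descent}, a descent is a shortest path to $\mathbb{Z}\cup\{\infty\}$.
Thus $c(K)$ is the length of the descent from $x/p$ for even $K$, and the sum of the lengths of the descents from $x/p$ and $y/q$ for odd $K$.
We check this on the three knots worked out in \cite{T}.

\begin{example}
For $T(8,3)$ we have $(x,y)=(5,2)$, and the descent is $\frac58,\frac12,\frac10$.
The crosscap number is $2$, attained only at slope $24$.
\end{example}

\begin{example}
For $T(7,5)$ we have $(x,y)=(4,3)$, with descents $\frac47,\frac23,0$ and $\frac35,1$.
The crosscap number is $2+1=3$, and the slope is $34$ because $x$ is even.

For $T(25,9)$ we have $(x,y)=(11,4)$, with descents $\frac{11}{25},\frac37,\frac13,1$ and $\frac49,\frac25,0$.
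The crosscap number is $3+2=5$, and the slope is $226$ because $x$ is odd.
\end{example}

The convention $p>q$, imposed on odd torus knots in \cite{T}, was not needed above.

\begin{thebibliography}{99}

\bibitem{B}
L. Bartolini, \textit{Structural properties of bounded one-sided surfaces in link spaces}, arXiv:1101.2603.

\bibitem{BW}
G. E. Bredon and J. W. Wood, \textit{Non-orientable surfaces in orientable $3$-manifolds}, Invent. Math. \textbf{7} (1969), 83--110.

\bibitem{C}
B. E. Clark, \textit{Crosscaps and knots}, Internat. J. Math. Math. Sci. \textbf{1} (1978), 113--123.

\bibitem{I}
M. Iwakura, \textit{Non-orientable fundamental surfaces in lens spaces}, arXiv:0903.4614.

\bibitem{JV}
S. Jabuka and C. A. Van Cott, \textit{Comparing nonorientable three genus and nonorientable four genus of torus knots}, arXiv:1907.12970.

\bibitem{JRST}
W. Jaco, J. H. Rubinstein, J. Spreer and S. Tillmann, \textit{Slope norm and an algorithm to compute the crosscap number}, Algebr. Geom. Topol. \textbf{24} (2024), 4307--4351.

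\bibitem{M}
L. Moser, \textit{Elementary surgery along a torus knot}, Pacific J. Math. \textbf{38} (1971), 737--745.

\bibitem{MY}
H. Murakami and A. Yasuhara, \textit{Crosscap number of a knot}, Pacific J. Math. \textbf{171} (1995), 261--273.

\bibitem{R}
J. H. Rubinstein, \textit{One-sided Heegaard splittings of $3$-manifolds}, Pacific J. Math. \textbf{76} (1978), 185--200.

\bibitem{T}
M. Teragaito, \textit{Crosscap numbers of torus knots}, Topology Appl. \textbf{138} (2004), 219--238; arXiv:math/0207203.

\bibitem{Y}
K. Yanagida, \textit{Antipodal Levine--Tristram signatures, boundary slopes, and the crosscap numbers of a knot}, arXiv:2612.36847.

\end{thebibliography}

\end{document}
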